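# Sorting and rotating words: a short proof of the generating function for colored Eulerian quasisymmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Hyatt's generating function for the colored Eulerian quasisymmetric functions, with all its parameters, directly from the definition. The proof consists of two observations about sorting a word. The entries that do not move can be deleted and reinserted in exactly one way. Moving the first entry to the end exchanges strict and weak excedances. With one color, this proves the formula of Shareshian and Wachs. We then deduce Lin's two symmetrical identities and his Rawlings-type expansion. No outside result is used.

## 1. Statements

Fix $l\ge1$. A *colored permutation* of size $n\ge 0$ is a word $\pi=\sigma_1^{\epsilon_1}\cdots\sigma_n^{\epsilon_n}$ with $\sigma\in\mathfrak S_n$ and colors $\epsilon_i\in\{0,\dots,l-1\}$. Position $i$ is an *excedance* if $\epsilon_i=0$ and $\sigma_i>i$. We write

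- $\operatorname{exc}\pi$ for the number of excedances,
- $\operatorname{col}_m\pi$ for the number of $i$ with $\epsilon_i=m$,
- $\operatorname{fix}_m\pi$ for the number of $i$ with $\epsilon_i=m$ and $\sigma_i=i$.

Define the *level* of position $i$ to be $m_i=l$ if $i$ is an excedance, and $m_i=\epsilon_i$ otherwise. Put

$$\operatorname{DEX}\pi=\{i\in[n-1]:\ m_i<m_{i+1},\ \text{ or }\ m_i=m_{i+1}\text{ and }\sigma_i>\sigma_{i+1}\}.$$

This is Hyatt's definition [7, §2]. It is the descent set of $\pi$ when the excedance letters are declared smallest, followed by the letters of colors $l-1,\dots,1,0$.

For $S\subseteq[n-1]$ let

$$F_{n,S}=\sum_{\substack{p_1\ge\dots\ge p_n\ge1\\ i\in S\,\Rightarrow\,p_i>p_{i+1}}}x_{p_1}\cdots x_{p_n},$$

with $F_{0,\emptyset}=1$. Let $H(z)=\sum_n h_nz^n=\prod_p(1-x_pz)^{-1}$ and $E(z)=1/H(-z)$. The generating function of the fixed point colored Eulerian quasisymmetric functions is

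$$Q=\sum_{n\ge0}z^n\sum_{\pi\text{ of size }n}F_{n,\operatorname{DEX}\pi}\;t^{\operatorname{exc}\pi}\prod_{m=0}^{l-1}r_m^{\operatorname{fix}_m\pi}\prod_{m=1}^{l-1}s_m^{\operatorname{col}_m\pi}.$$

All series are formal, and $s=s_1+\dots+s_{l-1}$ throughout.

**Theorem 1** (Hyatt [7]; Shareshian and Wachs [10] for $l=1$).

$$Q=\frac{(1-t)\,H(r_0z)\prod_{m=1}^{l-1}E(-s_mz)H(r_ms_mz)}{(1+s)H(tz)-(t+s)H(z)}.$$

This is the central formula of Lin's paper [9], which reproves it and uses it to generalize an identity of Chung, Graham and Knuth [2]. Let $Q_{n,k,j}$ be the sum of $F_{n,\operatorname{DEX}\pi}$ over the $\pi$ of size $n$ with $l\cdot\operatorname{exc}\pi+\sum_i\epsilon_i=k$ and $\operatorname{fix}_0\pi=j$. Let $Q_{n,k}=\sum_jQ_{n,k,j}$.

**Theorem 2** (Lin [9, Theorems 1 and 2]). *Let $a,b\ge1$.*

(i) *If $j\ge0$ and $a+b+1=l(n-j)$, then*
$$\sum_{i=0}^n h_iQ_{n-i,a,j}=\sum_{i=0}^n h_iQ_{n-i,b,j}.$$

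(ii) *If $a+b=ln$, then*
$$\sum_{i=0}^{n-1}h_iQ_{n-i,a-1}=\sum_{i=0}^{n-1}h_iQ_{n-i,b-1}.$$

For completeness we also prove the main result of the last section of [9]. Let $\operatorname{DES}_{\ge2}\pi$ be the set of $i\in[n-1]$ such that $\sigma_i>\sigma_{i+1}$ and either $\epsilon_i\ne0$ or $\sigma_i-\sigma_{i+1}\ge2$. Let $\operatorname{inv}_{<2}\pi$ be the number of pairs $i<j$ with $\epsilon_i=0$ and $\sigma_i=\sigma_j+1$.

**Theorem 3** (Lin [9, §5]). *Among the colored permutations of size $n$ with any prescribed values of $\operatorname{col}_1,\dots,\operatorname{col}_{l-1}$, we have, for every $k$,*

$$\sum_{\operatorname{exc}\pi=k}F_{n,\operatorname{DEX}\pi}=\sum_{\operatorname{inv}_{<2}\pi=k}F_{n,\operatorname{DES}_{\ge2}\pi}.$$

## 2. Previous proofs, and what is new

The proofs of Theorem 1 in [10] and [7] have three stages.

1. An extension of the Gessel–Reutenauer bijection [6] passes from permutations to multisets of colored necklaces.
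2. Lyndon factorization turns these multisets into words called banners.
3. A further factorization of banners and a bijection with several cases give a recurrence.

Lin [9] keeps the first two stages and replaces the third by a specialization of the decrease value theorem of Foata and Han [4]. That theorem rests in turn on the first fundamental transformation together with the MacMahon Master Theorem, or with the Kim–Zeng decomposition in Lin's variant. These are the simplest earlier proofs of Theorem 1 that I know.

More recently, Zhu [12] (for $l=1$) and Liao and Zhu [8] (for $l=2$) studied these functions through affine permutations. They obtained refinements by affine length and related them to Theta operators.

**What is new is the proof of Theorem 1 in Section 3.** It removes all three stages. It uses no cycle decomposition, no factorization of words, no determinant and no recurrence. Two elementary lemmas give one linear equation, and that equation is the theorem.

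The ingredients have precedents.

- Step 1 is the usual standardization of words, as in [6].
- Lemma 4 is a word form of the deletion of fixed points from permutations that are monotone on blocks; see Eriksen, Freij and Wästlund [3] and Steinhardt [11]. It also follows from [6], and [1] has a broad generalization. We prove it from scratch.
- Lemma 5 extends the classical cyclic shift that relates excedances to weak excedances [5]. In affine terms this shift is a translation, as in [12]. The lemma also allows the value $1$ to be recolored. For $l=2$, Liao and Zhu [8] likewise compare the contributions of the two colors of the value $1$.

Theorem 2 is deduced by comparing coefficients, as in [9]. Theorem 3 is deduced by a standard last-letter recursion, which replaces the use of banners, $P$-partition reciprocity and chromatic quasisymmetric functions in [9]. The necklace method also records cycle type. None of the three theorems involves cycle type, and we do not treat it.

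## 3. Proof of Theorem 1

A *letter* is a pair $(p,m)$ of integers with $p\ge1$ and $0\le m\le l$, and $m$ is its *level*. Letters are ordered lexicographically. Put $s_0=1$ and $s_l=t$. The letter $(p,m)$ has weight $x_ps_mz$, and the weight of a word is the product of the weights of its entries.

To *sort* a word is to rearrange it into weakly decreasing order, keeping equal entries in their original order. The *displacement* $d$ of an entry is its position after sorting minus its position before. For an entry $y$, this is

$$d=\#\{\text{entries to its right that are}>y\}-\#\{\text{entries to its left that are}<y\}.\tag{1}$$

An entry is *fixed* if $d=0$. Define two sets of words by the following conditions. Entries of levels $1,\dots,l-1$ are unrestricted.

| | every entry of level $0$ has | every entry of level $l$ has |
|---|---|---|
| $\mathcal A$ | $d\ge0$ | $d<0$ |
| $\mathcal B$ | $d>0$ | $d\le0$ |

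Both sets contain the empty word. Let $A$ and $B$ be their total weights.

### Step 1. The series $Q$ counts the words of $\mathcal A$

A term of $Q$ is a colored permutation $\pi$ together with a sequence $(p_i)$ from the sum defining $F_{n,\operatorname{DEX}\pi}$. Put $y_i=(p_i,m_i)$. The condition on $(p_i)$ says exactly that

$$y_1\ge\dots\ge y_n,\qquad\text{and}\qquad \sigma_i<\sigma_{i+1}\ \text{ whenever }\ y_i=y_{i+1}.$$

Let $w$ be the word with $y_i$ in position $\sigma_i$. The displayed condition says that sorting $w$ carries the entry in position $\sigma_i$ to position $i$. Hence the pairs $(\sigma,(y_i))$ satisfying it are in bijection with all words $w$, and the entry $y_i$ has displacement $i-\sigma_i$.

Such a pair comes from a colored permutation exactly when $m_i=0$ implies $\sigma_i\le i$, and $m_i=l$ implies $\sigma_i>i$. The colors are then $\epsilon_i=m_i\bmod l$. These two implications say that $w\in\mathcal A$.

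Therefore *$Q$ is the total weight of $\mathcal A$, with an extra factor $r_m$ for each fixed entry of level $m$.*

### Step 2. Delete the fixed entries

**Lemma 4.** *Separating a word into its subword of non-fixed entries and its multiset of fixed entries gives a bijection*

$$\{\text{words}\}\longrightarrow\{\text{words with no fixed entry}\}\times\{\text{finite multisets of letters}\}.$$

*Each non-fixed entry keeps the sign of its displacement.*

*Proof.* Delete one fixed entry. It occupies the same position before and after sorting, so the initial and final positions of all other entries are renumbered by the same increasing map. Thus each other displacement stays positive, zero or negative. This shows that the map is well defined and preserves signs.

Next, *given a word $u=u_1\cdots u_n$ and a letter $y$, exactly one word arises by inserting $y$ into $u$ as a fixed entry.* Indeed, let $d_k$ be the displacement of $y$ when it is inserted after the first $k$ entries. By (1), we have $d_0\ge0\ge d_n$ and

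$$d_{k-1}-d_k=\begin{cases}1&\text{if }u_k\ne y,\\0&\text{if }u_k=y.\end{cases}$$

So some $d_k$ vanishes. Any two slots where it vanishes are separated only by copies of $y$, and hence give the same word.

Now take a word with no fixed entry and a multiset, listed in some order. Inserting the listed letters one at a time as fixed entries produces a preimage. Every preimage arises in this way, as one sees by deleting its fixed entries in the reverse order. So the preimage is unique. ∎

The sets $\mathcal A$ and $\mathcal B$ contain the same words with no fixed entry. Let $D$ be the total weight of these words. Fixed entries may have any level except $l$ in $\mathcal A$, and any level except $0$ in $\mathcal B$. The multisets of letters of level $m$ have total weight $H(s_mz)$. With $M=\prod_{m=1}^{l-1}H(s_mz)$, Lemma 4 therefore gives

$$Q=D\prod_{m=0}^{l-1}H(r_ms_mz),\qquad A=DM\,H(z),\qquad B=DM\,H(tz).\tag{2}$$

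### Step 3. Move the first entry to the end

**Lemma 5.** *Let $u$ be a word. Let $c=(p,m)$ and $c'=(p,m')$ be letters with $m\ne l$ and $m'\ne0$. Then*

$$cu\in\mathcal A\iff uc'\in\mathcal B.$$

*Proof.* The first entry of $cu$ has $d\ge0$ and level different from $l$, so it meets the condition for $\mathcal A$. The last entry of $uc'$ has $d\le0$ and level different from $0$, so it meets the condition for $\mathcal B$.

Let $y$ be an entry of $u$ of level $0$ or $l$, with displacement $d$ in $u$. Either $y\le(p,0)$ or $y\ge(p,l)$.

- If $y\le(p,0)$, then $y\le c$ and $y<c'$. By (1), its displacements in $cu$ and $uc'$ are $d$ and $d+1$.
- If $y\ge(p,l)$, then $y>c$ and $y\ge c'$. By (1), they are $d-1$ and $d$.

In both cases the second displacement is one more than the first. Adding one turns the conditions "$\ge0$" and "$<0$" of $\mathcal A$ into the conditions "$>0$" and "$\le0$" of $\mathcal B$. ∎

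Since $m$ and $m'$ vary independently in Lemma 5, the two equivalent conditions depend only on the pair $(p,u)$. Let $U$ be the sum of $x_pz\cdot\operatorname{weight}(u)$ over the pairs that satisfy them. A first entry has $d\ge 0$, so no word of $\mathcal A$ begins with level $l$. Likewise, no word of $\mathcal B$ ends with level $0$. Summing over $m$ and over $m'$ gives

$$A=1+(1+s)U,\qquad B=1+(t+s)U.$$

Hence $(1+s)B-(t+s)A=1-t$. By (2), this reads

$$DM\,\bigl[(1+s)H(tz)-(t+s)H(z)\bigr]=1-t.$$

Solve for $D$, use $1/M=\prod_{m=1}^{l-1}E(-s_mz)$, and substitute in the first formula of (2). This proves Theorem 1. ∎

**Example.** Let $l=2$, and write $p_m$ for the letter $(p,m)$. The colored permutation $3^0\,1^1\,2^0\,4^0$ with the sequence $(2,2,1,1)$ corresponds to the word $2_1\,1_0\,2_2\,1_0\in\mathcal A$. Its displacements are $(1,1,-2,0)$. Moving the first entry to the end and giving it level $2$ yields $1_0\,2_2\,1_0\,2_2\in\mathcal B$, with displacements $(2,-1,1,-2)$.

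## 4. Proof of Theorem 2

In Theorem 1, substitute $t^l$ for $t$ and $r$ for $r_0$. For $1\le m<l$, substitute $t^m$ for $s_m$ and $1$ for $r_m$. The factor $1+t+\dots+t^{l-1}$ cancels, leaving

$$\sum_{n,k,j}Q_{n,k,j}\,z^nt^kr^j=H(rz)\,R,\qquad\text{where } R=\frac{1-t}{Y-tX},\quad X=H(z),\quad Y=H(t^lz).\tag{3}$$

In particular,

$$XR=\sum_{n,k}Q_{n,k}z^nt^k,\qquad YR=1+t(XR-1).\tag{4}$$

The substitution $(t,z)\mapsto(1/t,\,t^lz)$ sends $z^nt^k$ to $z^nt^{ln-k}$. It exchanges $X$ and $Y$, and it fixes $R$. So it exchanges $XR$ and $YR$, and it fixes $XYR$.

(i) Put $N=n-j$, so that $lN-a=b+1$. By (3) and (4),

$$\sum_ih_iQ_{n-i,a,j}=[z^nt^a]\,h_jz^jXR=h_jQ_{N,a},$$

and likewise for $b$. Moreover,

$$Q_{N,a}=[z^Nt^a]\,XR=[z^Nt^{b+1}]\,YR=Q_{N,b}.$$

(ii) By (4), $XYR=X+tX(XR-1)$. For $a\ge1$, the coefficient of $z^nt^a$ in this series is $\sum_{i=0}^{n-1}h_iQ_{n-i,a-1}$. The series is fixed by the substitution, so this equals the coefficient of $z^nt^{ln-a}=z^nt^b$. ∎

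## 5. Proof of Theorem 3

Let $G$ be defined like $Q$, with all $r_m=1$ and with $(\operatorname{DES}_{\ge2},\operatorname{inv}_{<2})$ in place of $(\operatorname{DEX},\operatorname{exc})$. By Theorem 1, it suffices to show that

$$G\,\bigl[(1+s)H(tz)-(t+s)H(z)\bigr]=(1-t)H(z).\tag{5}$$

We may work in finitely many variables $x_1,\dots,x_N$, with $N$ arbitrary.

A term of $G$ is a colored permutation together with a sequence $(p_i)$. Give the value $v=\sigma_i$ the label $c_v=p_i$. Once the labels and colors of the values are chosen, $\sigma$ must list the values by weakly decreasing label. Among values of equal label, the only descents allowed have the form $v+1,v$ with $v+1$ of color $0$.

So each class of equal labels is listed by taking its increasing arrangement and reversing some disjoint intervals of consecutive integers. Whenever $c_v=c_{v+1}$ and $v+1$ has color $0$, we may freely choose whether $v$ and $v+1$ lie in the same reversed interval. These choices determine $\sigma$.

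Now fix the labels and sum over the colors and these choices. The value $1$ contributes the factor $1+s$. The value $v+1$ contributes

$$t+s\ \text{ if }c_v<c_{v+1},\qquad 1+t+s\ \text{ if }c_v=c_{v+1},\qquad 1+s\ \text{ if }c_v>c_{v+1}.$$

Let $f_p$ be the total contribution of the nonempty label sequences ending in $p$, so that $G=1+\sum_pf_p$. For $0\le p\le N$ put

$$g_p=(1+s)+(t+s)\sum_{i\le p}f_i+(1+s)\sum_{i>p}f_i.$$

Removing the last label gives

$$f_p=x_pz\,(g_p+f_p)=x_pz\,(g_{p-1}+tf_p).$$

Hence $(1-tx_pz)\,g_p=(1-x_pz)\,g_{p-1}$. Applying this for $p=1,\dots,N$ gives $g_NH(z)=g_0H(tz)$. Since $g_0=(1+s)G$ and $g_N=1-t+(t+s)G$, this is (5). ∎
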